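\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\CCdeg}{CCdeg}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{\bf Growth of the Coupled Cluster Degree\\ at All Truncation Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the growth rate of the number of solutions to the coupled cluster
equations of quantum chemistry. For $d$ electrons and excitations up to any
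fixed level $k\ge2$, a generic Hamiltonian yields
$((1+o(1))\lfloor d/k\rfloor)^N$ solutions, where $N$ is the number of
amplitudes. For CCD with fixed $d$, and for CCSD with fixed even $d\ge4$, we
obtain the count up to a polynomial factor. The proofs use a Gaussian integral
for the degree of the truncation variety. We also construct real two-body
Hamiltonians whose CCSD equations have at least $2^{cN}$ real solutions, for an
absolute constant $c>0$.
\end{abstract}

\section{Introduction}

After discretization, the Schr\"odinger equation for $d$ electrons in $n$
spin-orbitals asks for the eigenvectors of a symmetric matrix $H$ of size
$\binom nd$, the Hamiltonian. Coupled cluster (CC) theory trades this large
linear problem for a smaller polynomial system. That system can have many more
solutions than $H$ has eigenvalues. Chemists have studied these multiple
solutions since \cite{ZM}. Their number governs the cost of solving the system
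completely, and finding it is a basic problem in the algebraic approach to CC
theory \cite{FO,FSS,SF}.

Throughout we set $m=n-d$ and, as particle-hole symmetry allows, we assume
$d\le m$. A quantum state $\psi\in\wedge^d\CC^n$ has
\[ N_j\,=\,\binom dj\binom mj \]
coordinates of excitation level $j$. A truncation is a nonempty set
$\sigma\subseteq\{1,\ldots,d\}$ of levels. We write $k=\max\sigma$ and
$N=\sum_{j\in\sigma}N_j$. The CC equations are
\begin{equation}\label{eq:CC}
(H\psi)_*\,=\,\lambda\,\psi_*\qquad\text{for}\qquad
\psi=\exp\Bigl(\,\sum_{j\in\sigma}T_j\Bigr).
\end{equation}
Here $T_j$ is a combination of the $N_j$ excitations of level $j$, and the star
denotes the projection onto the levels in $\sigma\cup\{0\}$. The unknowns are
$\lambda$ and the $N$ coefficients of the $T_j$, called amplitudes. The sets
$\{1\}$, $\{2\}$, $\{1,2\}$, $\{1,2,3\}$ give the models CCS, CCD, CCSD, CCSDT.
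For these, \eqref{eq:CC} is equivalent to the formulation customary in chemistry
\cite[Theorem 5.11]{FSS}. The closure of the set of states $\psi$ in
\eqref{eq:CC} is the truncation variety $V_\sigma\subset\PP^{\binom nd-1}$. The
number of complex solutions for generic symmetric $H$ is the CC degree
$\CCdeg_{d,n}(\sigma)$.

The variety $V_{\{1\}}$ is the Grassmannian. Borovik, Sturmfels and
Sverrisd\'ottir \cite{BSS} computed its CC degree for $d=2$, and Feigin
\cite{Fei} gave a toric degeneration that covers all $d$. The models used in
practice include doubles, and much less is known about them. For $d\ge4$ there
are upper bounds \cite{FO,FSS} and numerical values in small cases \cite{FSS,SF}.
For CCD with $d=4$, a formula is conjectured in \cite{FGNP} in the range
$n\le12$. To our knowledge, the rate of growth in $n$ was not known for CCD or
CCSD for any $d\ge4$. Our first result gives it for all truncations beyond CCS,
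uniformly in the number of electrons.

\begin{theorem}\label{thm:growth}
Fix $\sigma$ with $k=\max\sigma\ge2$. As $n\to\infty$, uniformly for
$k\le d\le n/2$,
\[ \CCdeg_{d,n}(\sigma)^{1/N}\,=\,
\Bigl\lfloor\frac dk\Bigr\rfloor\cdot\Bigl(1+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr). \]
If $\sigma=\{k\}$ and $n\ge2d+4k$ then, for a constant $C$ that depends only on $k$,
\[ n^{-Cd^2}\lfloor d/k\rfloor^N\,\le\,\CCdeg_{d,n}(\{k\})
\,\le\,(N+1)\lfloor d/k\rfloor^N. \]
\end{theorem}

For fixed $d$, the second statement determines the CC degree of CCD up to a
polynomial factor in $n$. Our next result reaches the same precision when
several levels are present.

\begin{theorem}\label{thm:sharp}
Fix $\sigma$, and fix a sufficiently large multiple $d$ of $k=\max\sigma$. There
is a constant $C$ such that, for all large $n$,
\[ n^{-C}\prod_{j\in\sigma}\Bigl(\frac dj\Bigr)^{N_j}\,\le\,\CCdeg_{d,n}(\sigma)
\,\le\,(N+1)\prod_{j\in\sigma}\Bigl(\frac dj\Bigr)^{N_j}. \]
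For CCSD this holds for all $d=4,6,8,\ldots$, and for CCSDT it holds for all
$d=6,9,12,\ldots$.
\end{theorem}

Both theorems hold for $\deg V_\sigma$ as well. Section~\ref{sec2} reduces them
to that degree and gives the upper bounds, which are B\'ezout numbers. The work
lies in the lower bounds. No toric degeneration is used. In Section~\ref{sec3}
we bound $\deg V_\sigma$ from below by the expected determinant of a Hessian
matrix at random amplitudes. We compute the variance of that matrix exactly, and
we deduce Theorem~\ref{thm:growth}. With several levels, the variance is bounded
only in suitable coordinates. These are found in Section~\ref{sec4}, where
Theorem~\ref{thm:sharp} is proved.

Hamiltonians in chemistry are not generic matrices. They are \emph{two-body}
operators
$\sum h_{pq}a_p^\dagger a_q+\sum v_{pqrs}a_p^\dagger a_q^\dagger a_ra_s$, with
only $O(n^4)$ parameters. One might hope that this structure, or the restriction
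to real solutions, removes the exponential growth in $N$. In Section~\ref{sec5}
we show that for CCD and CCSD it does not.

\begin{theorem}\label{thm:real}
Let $4\le d\le n/2$. There is a real symmetric two-body Hamiltonian whose CCD,
CCSD and CCSDT equations each have at least $2^{N_2/1024}$ real nondegenerate
solutions. For any two-body Hamiltonian, the number of isolated complex
solutions is at most $2^{(1+o(1))N_2}$ for CCD and CCSD. It is at most
$n^{O(N_h)}$, with $h=\lfloor k/2\rfloor+1$, for any fixed $\sigma$ with $k\ge3$.
\end{theorem}

The case of four electrons, which was the subject of \cite{FGNP,SF}, illustrates
these results.

\begin{example}[$d=4$]\label{ex:four}
Here $N_1=4m$ and $N_2=3m(m-1)$. For $m=4$, the CC degree of CCD is $73$, and
about $1.7\cdot10^7$ solutions of CCSD were found numerically \cite{SF}. As
$m\to\infty$, we obtain
\[ \log_2\CCdeg_{4,n}(\{2\})=3m^2-3m+O(\log m),\quad
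\log_2\CCdeg_{4,n}(\{1,2\})=3m^2+5m+O(\log m). \]
The largest number of real nondegenerate solutions for a real two-body
Hamiltonian is $2^{\Theta(m^2)}$ in both models. The matrix $H$ itself has only
$\binom{m+4}{4}$ eigenvalues. \hfill$\diamond$
\end{example}

\section{From solutions to degrees}\label{sec2}

We begin by fixing coordinates. Let $U$ have basis $u_1,\ldots,u_d$, and let $W$
have basis $u_{d+1},\ldots,u_n$. For a pair $\mu=(\alpha,\beta)$ of subsets
$\alpha\subseteq\{1,\ldots,d\}$ and $\beta\subseteq\{d+1,\ldots,n\}$ of the same
size $|\mu|$, let $\tau_\mu$ be the monomial $u_\alpha u_\beta$ in the exterior
algebra on $U\oplus W$. These monomials form an orthonormal basis of a
commutative graded algebra
\[ A\,=\,A_0\oplus\cdots\oplus A_d,\qquad A_j\,=\,\wedge^jU\otimes\wedge^jW . \]
Let $u_i$ annihilate an electron in orbital $i$ if $i\le d$, and create one if
$i>d$. Acting on the reference state $e_1\wedge\cdots\wedge e_d$ then identifies
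$A$ with $\wedge^d\CC^n$. In \eqref{eq:CC} we have $T_j\in A_j$, and the
exponential is taken in $A$. Its inverse, the logarithm, is also a polynomial
map. Hence the amplitudes identify $\CC^N$ with the affine chart
$V_\sigma\cap\{\psi_0=1\}$. We shall often use
\begin{equation}\label{eq:size}
(dm)^j/j^{2j}\,\le\,N_j\,\le\,(dm)^j\qquad\text{for }1\le j\le d.
\end{equation}

We need three standard bounds.
\begin{itemize}
\item[(B1)] If a projective variety $V$ is cut with hypersurfaces of degrees
$e_1,\ldots,e_r$, then the degrees of the irreducible components of the
intersection add up to at most $e_1\cdots e_r\deg V$ \cite[Example 12.3.1]{Ful}.
\item[(B2)] A square polynomial system in two groups of $M_1$ and $M_2$
unknowns, of bidegree at most $(e_1,e_2)$, has at most
$\binom{M_1+M_2}{M_1}e_1^{M_1}e_2^{M_2}$ isolated solutions \cite[Section 8.4]{SW}.
\item[(B3)] A square system whose exponents lie in a convex body
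$\mathcal P\subset\RR^N$ has at most $N!\,\mathrm{vol}(\mathcal P)$ isolated
solutions in $(\CC^*)^N$ \cite{Kou}.
\end{itemize}

The upper bound in the next lemma is \cite[Theorem 5.2]{FSS}. The description of
the CC degree by a graph is due to \cite{BSS} for CCS, and to \cite{Sve} in
general. We include a short proof, which also gives the nondegeneracy for
symmetric $H$ that was asked for in \cite[Remark 6]{BSS}.

\begin{lemma}\label{lem:graph}
For generic symmetric $H$, all solutions of \eqref{eq:CC} are nondegenerate, and
\[ \deg V_\sigma\,\le\,\CCdeg_{d,n}(\sigma)\,\le\,(N+1)\deg V_\sigma . \]
\end{lemma}

\begin{proof}
The pairs $(\xi,\psi)$ with $\psi\in V_\sigma\cap\{\psi_0=1\}$ and $\xi=\psi_*$
form a copy of $\CC^N$ in $\PP^N\times\PP(A)$. Let $\mathcal G$ be its closure.
Let $\mathcal Q$ be the tautological quotient bundle on $\PP^N$, and consider
the rank $N$ bundle $\mathcal E=\mathcal Q\boxtimes\mathcal O(1)$. A matrix $H$
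defines the section $(H\psi)_*$ modulo $\xi$ of $\mathcal E$. Its zero scheme on
$\CC^N$ is given by \eqref{eq:CC}, with $\lambda=(H\psi)_0$ eliminated.

The sections that come from symmetric matrices generate $\mathcal E$. Indeed,
given $\psi\ne0$ and $y\in A$, choose $\varphi$ with $\varphi^T\psi=1$. Then
$H=y\varphi^T+\varphi y^T-(y^T\psi)\varphi\varphi^T$ satisfies $H\psi=y$. By
Bertini's theorem for globally generated bundles \cite[Lemma 5.2]{EH}, a generic
such section has no zeros on $\mathcal G\setminus\CC^N$ and only reduced zeros
on $\CC^N$. If $s,t$ are the two hyperplane classes, then their number is
$c_N(\mathcal E)\cdot[\mathcal G]=\sum_{r=0}^Ns^rt^{N-r}\cdot[\mathcal G]$. The
$r$th summand counts the points of $V_\sigma\cap\{\psi_0=1\}$ that satisfy $r$
generic linear equations in $\psi_*$ and $N-r$ generic linear equations in
$\psi$. It is at most $\deg V_\sigma$ by (B1), with equality for $r=0$.
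\end{proof}

\begin{lemma}\label{lem:upper}
Set $q=\lfloor d/k\rfloor$ and $N'=N-N_k$. Then
\[ \deg V_{\{k\}}\,\le\,\deg V_\sigma\,\le\,q^{N_k}(Nd)^{N'}
\qquad\text{and}\qquad \deg V_\sigma\,\le\,\prod_{j\in\sigma}(d/j)^{N_j}. \]
\end{lemma}

\begin{proof}
On the affine chart of $V_\sigma$, the linear equations
$\psi_1=\cdots=\psi_{k-1}=0$ say that $T_j=0$ for $j<k$. So $V_{\{k\}}$ is a
component of a linear section of $V_\sigma$, and (B1) gives the first
inequality. Next, $\deg V_\sigma$ is the number of zeros in $(\CC^*)^N$ of $N$
generic linear combinations of the coordinates of $\psi$. These polynomials have
degree at most $q$ in $T_k$ and at most $d$ in the other amplitudes, so (B2)
gives the second inequality. Their exponents lie in the simplex
$\{x\ge0:\sum_\mu|\mu|\,x_\mu\le d\}$, so (B3) gives the third.
\end{proof}

\section{Gaussian amplitudes}\label{sec3}

This section contains our main inequality and the proof of
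Theorem~\ref{thm:growth}. Writing a root count as the integral of a Hessian
determinant is classical; see \cite{EK,MR}. What makes the integral tractable
here is that products of random excitations behave almost like products of
commuting variables. Physicists know this as the quasi-boson approximation.
Lemma~\ref{lem:variance} measures its error.

We work in the polynomial ring $\CC[t]=\CC[t_j:j\in\sigma]$, where $t_j$ has
weight $j$. For $a\in\NN^\sigma$ we write $|a|=\sum a_j$, $\,w(a)=\sum ja_j$ and
$a!=\prod a_j!$. We use the Hermitian inner product with
$\langle t^a,t^b\rangle=a!\,\delta_{ab}$. The derivative $\partial_j$ is then
adjoint to multiplication by $t_j$. Define $p_\ell\in\CC[t]$ by
\[ \exp\Bigl(\,\sum_{j\in\sigma}t_jy^j\Bigr)\,=\,\sum_{\ell\ge0}p_\ell(t)\,y^\ell . \]
Thus the level $\ell$ part of $\psi$ is $\psi_\ell=p_\ell(T)$, and
$\partial_jp_\ell=p_{\ell-j}$.

Let $\Gamma$ be the group of substitutions $g=(g_j)_{j\in\sigma}$ in which $g_j$
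equals $c_jt_j$, with $c_j\in\CC^*$, plus a polynomial of weight $j$ in the
variables $t_i$ with $i<j$. A polynomial $P\in\CC[t]$ of weight $\ell\le d$ is
called \emph{balanced} if $\|P\|=1$ and, for all $j\in\sigma$,
\begin{equation}\label{eq:balanced}
\|\partial_jP\|^2=\frac{\ell N_j}{jN}\qquad\text{and}\qquad
\langle\partial_jP,\partial^aP\rangle=0\quad\text{whenever }w(a)=j\text{ and }|a|\ge2.
\end{equation}
Its \emph{defect} is the number
\begin{equation}\label{eq:defect}
R(P)\,=\,\frac{N^2}{\ell^2}\,\sum_{w=2}^{\ell}\frac{w^2}{N_w}
\sum_{\substack{w(a)=w(b)=w\\ |a|,|b|\ge2}}
\frac{|\langle\partial^aP,\partial^bP\rangle|^2}{a!\,b!}.
\end{equation}

\begin{proposition}\label{prop:main}
Suppose that $k<m$, and that $P=p_\ell\circ g$ is balanced for some $g\in\Gamma$
and $k\le\ell\le d$. Then
\[ \deg V_\sigma\,\ge\,e^{-k-5}\,N^{-12R(P)-5}\,\prod_{j\in\sigma}(\ell/j)^{N_j}. \]
\end{proposition}

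For the proof, let $z=(z_\mu)_{|\mu|\in\sigma}$ be a random vector in $\CC^N$
with density $\pi^{-N}e^{-\|z\|^2}$. We set
\[ \rho_\mu=|\mu|!\,\tau_\mu,\qquad Z_j=\sum_{|\mu|=j}z_\mu\rho_\mu,\qquad
F(z)=\frac{P(Z)}{\ell!\sqrt{N_\ell}}\in A_\ell,\qquad f=\|F\|^2 . \]
The complex Hessian $\Hess f=(\bar\partial_\nu\partial_\mu f)_{\nu,\mu}$ equals
$J^*J$, where $J$ is the Jacobian matrix of $F$. Let $\Delta$ be the diagonal
$N\times N$ matrix with entries $\Delta_\mu=\ell/(|\mu|N)$.

\begin{lemma}\label{lem:variance}
Let $P$ be balanced, and set $G=\Delta^{-1/2}(\Hess f)\Delta^{-1/2}$. Then
\[ \EE f=1,\qquad \EE\,G=I,\qquad \EE\tr\bigl((G-I)^2\bigr)=R(P). \]
\end{lemma}

\begin{proof}
The \emph{type} of $\gamma\in\NN^N$ is the vector $a\in\NN^\sigma$ with
$a_j=\sum_{|\mu|=j}\gamma_\mu$. Put $w=w(a)$. The product
$\rho^\gamma=\prod\rho_\mu^{\gamma_\mu}$ vanishes unless $\gamma$ is the
$0/1$ vector of a partition of some index $\kappa$ of level $w$ into disjoint
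indices. In that case $\rho^\gamma=\pm\prod_jj!^{a_j}\,\tau_\kappa$. Each
$\kappa$ has $w!^2/(a!\prod_jj!^{2a_j})$ partitions of type $a$. Therefore
\begin{equation}\label{eq:frame}
\sum_{\gamma\text{ of type }a}\rho^\gamma(\rho^\gamma)^*\,=\,\frac{w!^2}{a!}\,I_{A_w}.
\end{equation}
We have $Z^a=a!\sum_\gamma z^\gamma\rho^\gamma$, summed over $\gamma$ of type
$a$, and the squarefree monomials $z^\gamma$ are orthonormal. For
$Q,Q'\in\CC[t]$, with $Q$ of weight $w$, we deduce
\begin{equation}\label{eq:cov}
\EE\bigl[\,Q(Z)\,Q'(Z)^*\bigr]\,=\,w!^2\,\langle Q,Q'\rangle\,I_{A_w}.
\end{equation}
We also need the following identity for $x,x'\in A_w$, which is clear on basis
vectors:
\begin{equation}\label{eq:casimir}
\sum_{|\kappa|=\ell-w}\langle x\tau_\kappa,x'\tau_\kappa\rangle
\,=\,\binom{d-w}{\ell-w}\binom{m-w}{\ell-w}\langle x,x'\rangle
\,=\,\binom\ell w^2\frac{N_\ell}{N_w}\,\langle x,x'\rangle .
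\end{equation}

Let $\gamma,\gamma'$ have types $a,b$, and put
$c_{\gamma\gamma'}=\EE\,\partial^\gamma\bar\partial^{\gamma'}f$. The chain rule
gives $\partial^\gamma(P(Z))=\rho^\gamma\,(\partial^aP)(Z)$. By \eqref{eq:cov},
the number $c_{\gamma\gamma'}$ vanishes unless $a$ and $b$ have the same weight
$w\le\ell$. In that case, \eqref{eq:cov} and \eqref{eq:casimir} give
\[ c_{\gamma\gamma'}\,=\,\frac{\langle\partial^aP,\partial^bP\rangle\,
\langle\rho^\gamma,\rho^{\gamma'}\rangle}{w!^2\,N_w}. \]
Taking $\gamma=\gamma'=0$ yields $\EE f=1$. Taking unit vectors shows that
$\EE\Hess f$ is diagonal, with entries $\|\partial_jP\|^2/N_j=\ell/(jN)$ on
level $j$. Hence $\EE\,G=I$. Moreover, by \eqref{eq:frame},
\begin{equation}\label{eq:types}
\sum_{\gamma,\gamma'\text{ of types }a,b}\frac{|c_{\gamma\gamma'}|^2}{\gamma!\,\gamma'!}
\,=\,\frac{|\langle\partial^aP,\partial^bP\rangle|^2}{a!\,b!\,N_w}.
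\end{equation}

Parseval's identity for complex Hermite polynomials \cite{Ito} states that
$\EE|\phi|^2=\sum_{\gamma,\gamma'}|\EE\,\partial^\gamma\bar\partial^{\gamma'}\phi|^2/(\gamma!\,\gamma'!)$
for every polynomial $\phi(z,\bar z)$. We apply it to each entry of $G$ and
shift the summation indices. The result is
\[ \EE\tr(G^2)\,=\,\sum_{\gamma,\gamma'}\frac{|c_{\gamma\gamma'}|^2}{\gamma!\,\gamma'!}
\Bigl(\sum_\mu\frac{\gamma_\mu}{\Delta_\mu}\Bigr)
\Bigl(\sum_\nu\frac{\gamma'_\nu}{\Delta_\nu}\Bigr). \]
Both parentheses equal $Nw/\ell$. We now group the terms by type and use
\eqref{eq:types}. By \eqref{eq:balanced}, the pair $a=b=e_j$ contributes $N_j$,
and all other pairs with $|a|\le1$ or $|b|\le1$ contribute zero. The remaining
pairs add up to $R(P)$. Thus $\EE\tr(G^2)=N+R(P)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Since $k<m$, we have $N\ge m\ge\max(d,2)$, and so $\Delta\preceq I$. The
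substitution $T=g(Z)$ makes $z$ a coordinate system on the affine chart of
$V_\sigma$. In it, $F$ is a scalar multiple of $\psi_\ell$. The tuple
$(p_j\circ g)_{j\in\sigma}$ lies in $\Gamma$, and so does its inverse. Hence each
$z_\mu$ is a polynomial of degree at most $k$ in the coordinates of $\psi$.

The forms $\omega_F=\frac{i}{2\pi}\partial\bar\partial\log f$ and
$\omega_0=\frac{i}{2\pi}\partial\bar\partial\log(N+\|z\|^2)$ are pullbacks of
Fubini--Study forms. The integral of $\omega_F^{N-r}\wedge\omega_0^r$ over
$\{F\ne0\}$ is therefore a multidegree of the closed graph of $F$ in
$\PP^N\times\PP(A_\ell)$. It counts the solutions with $F\ne0$ of $N-r$ generic
linear equations in $F$ and $r$ generic affine-linear equations in $z$. By (B1),
it is at most $k^r\deg V_\sigma$. Set $\phi=\log f+\frac1N\log(N+\|z\|^2)$. The
binomial theorem now yields
\begin{equation}\label{eq:integral}
e^k\deg V_\sigma\,\ge\,\Bigl(1+\frac kN\Bigr)^N\deg V_\sigma
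\,\ge\int\Bigl(\omega_F+\frac{\omega_0}{N}\Bigr)^N
=\,N!\;\EE\bigl[\,e^{\|z\|^2}\det\Hess\phi\,\bigr].
\end{equation}

We next bound the determinant. The matrix $B=J^*(I-FF^*/f)J$ is positive
semidefinite, and differentiation gives
$\Hess\phi\succeq B/f+(N+\|z\|^2)^{-2}I$. Put $\eta=N^{-3}$ and
$h=f+\eta\,(N+\|z\|^2)^2$. Then
$h\Hess\phi\succeq B+\eta I\succeq B+\eta\Delta$. The matrix
$G'=\Delta^{-1/2}B\Delta^{-1/2}$ is positive semidefinite, and $G-G'$ is
positive semidefinite of rank at most one. So the $i$th largest eigenvalue of
$G'$ is at least the $(i+1)$st largest eigenvalue of $G$. It follows that
\begin{equation}\label{eq:det}
\det\Hess\phi\,\ge\,\frac{\det\Delta}{h^N}\,\det(G'+\eta I)
\,\ge\,\frac{\det\Delta}{h^N}\cdot\frac{\eta\,\det(G+\eta I)}{1+\tr G}.
\end{equation}
Every real number $x\ge0$ satisfies
\[ \log(x+\eta)\,\ge\,(x-1)-12\,(x-1)^2\log N. \]
For $x\ge\frac12$ this follows from $\log x\ge(x-1)-(x-1)^2$. For $x<\frac12$ the
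right hand side is at most $\log\eta$. Summing over the eigenvalues of $G$ and
using Lemma~\ref{lem:variance}, we obtain
\[ \EE\log\det(G+\eta I)\,\ge\,-12R(P)\log N. \]
We have $\EE h=1+\eta(4N^2+N)\le1+5/N$. By concavity of the logarithm,
$N\,\EE\log h\le5$ and $\EE\log(1+\tr G)\le\log(N+1)\le2\log N$. Hence
\eqref{eq:det} implies
\[ \EE\log\det\Hess\phi\,\ge\,\log\det\Delta-5-(12R(P)+5)\log N. \]
We finally apply Jensen's inequality to \eqref{eq:integral}. Since
$\EE\|z\|^2=N$ and $N!\,e^N\ge N^N$, and since
$N^N\det\Delta=\prod_j(\ell/j)^{N_j}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
All implied constants depend only on $k$. We first take $\sigma=\{k\}$. Let
$r\ge1$ be an integer with $rk\le\min(d,m-4k)$. The monomial
$P=t_k^r/\sqrt{r!}$ arises from $p_{rk}$ by scaling $t_k$, and it is balanced.
As $\|\partial_k^sP\|^2=s!\binom rs$, its defect is
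\[ R(P)\,=\,\frac{N_k^2}{r^2}\,\sum_{s=2}^r\frac{s^2}{N_{sk}}\binom rs^2 . \]
By \eqref{eq:size}, each summand with $s\in\{2,3\}$ is
$O(r^{2s}(dm)^{-sk})=O(r^4(dm)^{-2k})$. For $4\le s\le r$ we use $k\ge2$ and
$4k\le sk\le m-4k$ to get
\[ \binom{d}{sk}\ge\binom{rk}{sk}\ge\binom rs^k\ge\binom rs^2
\qquad\text{and}\qquad
\binom{m}{sk}\ge\binom{m}{4k}\ge\frac{(dm)^{2k}}{(4k)^{4k}}. \]
These summands thus add up to $O(r^3(dm)^{-2k})$. Hence $R(P)=O(r^2)$, and
Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:single}
\deg V_{\{k\}}\,\ge\,r^{N_k}\,n^{-O(r^2)} .
\end{equation}
If $n\ge2d+4k$ then $r=q=\lfloor d/k\rfloor$ is allowed. The second assertion
now follows from Lemmas~\ref{lem:graph} and~\ref{lem:upper}.

For the first assertion, let $\sigma$ be arbitrary and $n$ large, and take
$r=\min(q,\lfloor m/k\rfloor-4)$. Either $r=q$, or else
$q-4\le r=\lfloor m/k\rfloor-4$. In both cases $\log r=\log q+O(1/n)$. By
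\eqref{eq:size}, both $N'/N$ and $r^2/N$ are $O(1/n)$. Combining
\eqref{eq:single} with Lemmas~\ref{lem:graph} and~\ref{lem:upper}, we conclude
that $\frac1N\log\CCdeg_{d,n}(\sigma)=\log q+O(n^{-1}\log n)$.
\end{proof}

\begin{remark}
The hypothesis $k\ge2$ is needed for uniformity in $d$. By the hook length
formula, the $N$th root of $\deg\mathrm{Gr}(d,2d)$ is asymptotic to
$\frac{\sqrt e}{4}\,d$ rather than to $d$. In this respect the Grassmannian is
the one exception among the truncation varieties.
\end{remark}

\section{Balanced coordinates}\label{sec4}

We now turn to Theorem~\ref{thm:sharp}. Both $\sigma$ and $d$ are fixed in this
section, and constants may depend on them. We wish to balance $p_d$ by a
substitution in $\Gamma$. For this we must rule out that a substitution makes a
variable disappear. We call $d$ \emph{admissible} if
\begin{equation}\label{eq:adm}
p_{d-j}\,\notin\,\langle\,t_i:i<j\,\rangle+\langle\,p_{d-i}:i>j\,\rangle
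\qquad\text{for all }j\in\sigma .
\end{equation}
Here the brackets denote ideals in $\CC[t]$. The indices $i,j$ run over $\sigma$
throughout this section.

\begin{lemma}\label{lem:adm}
All large multiples of $k$ are admissible. For CCSD and CCSDT, all multiples
$d\ge2k$ are admissible.
\end{lemma}

\begin{proof}
Let $d=qk$. Condition \eqref{eq:adm} holds for $j=k$, because $t_k^{q-1}$ occurs
in $p_{d-k}$. Fix $j<k$, and set $t_i=0$ for $i<j$. Condition \eqref{eq:adm}
fails for $j$ precisely when $\sum_{i\ge j}h_ip_{d-i}=0$ for some polynomials
$h_i$ of weight $i-j$ with $h_j=1$. These weights are less than $k$, so $t_k$
does not occur in the $h_i$. Put $h(y)=\sum_{i\ge j}h_iy^i$ and
$\chi(y)=\sum_{j\le i<k}t_iy^i$. Then
\[ \sum_{i\ge j}h_ip_{d-i}\,=\,\sum_{s=0}^q\frac{t_k^{q-s}}{(q-s)!}\cdot
[y^{sk}]\bigl(h(y)\,e^{\chi(y)}\bigr). \]
So the relation holds if and only if the coefficient of $y^{sk}$ in $he^\chi$
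vanishes for all $s\le q$. The tuples $(h_i)$ with this property form an affine
subspace $S_q$, possibly empty, of a fixed finite-dimensional space. We have
$S_1\supseteq S_2\supseteq\cdots$, and this chain stabilizes.

Suppose that some $h$ lies in every $S_q$. Setting $t_i=1$ for all $i\ge j$, we
obtain the identity $\sum_{\zeta^k=1}h(\zeta y)\,e^{\chi(\zeta y)}=0$.
Exponentials of distinct polynomials without constant term are linearly
independent over $\CC[y]$. Hence the $h(\zeta y)$ with $\chi(\zeta y)=\chi(y)$
add up to zero. Each such $\zeta$ satisfies $\zeta^i=1$ for all $i\ge j$ in
$\sigma$, and so $h(\zeta y)=h(y)$. This forces $h(y)=0$, contrary to $h_j=1$.
Thus $S_q$ is empty for large $q$.

As the $S_q$ decrease, it remains to check $q=2$ for our two models. For CCSD,
$p_3=t_1t_2+t_1^3/6$ is not a multiple of $p_2=t_2+t_1^2/2$. For CCSDT and $j=2$
we have $p_4\equiv t_2^2/2$ and $p_3\equiv t_3$ modulo $t_1$. For $j=1$ we
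eliminate $t_3$ modulo $p_3$, and we find
\[ p_4\,\equiv\,\tfrac12\bigl(t_2^2-t_1^2t_2-\tfrac14t_1^4\bigr),\qquad
p_5\,\equiv\,-\tfrac12t_1\bigl(t_2^2+t_1^2t_2+\tfrac3{20}t_1^4\bigr). \]
The second polynomial is not a multiple of the first.
\end{proof}

We obtain balanced coordinates by minimizing a norm along an orbit. This idea is
due to Kempf and Ness \cite{KN}, and the function below is a version of the
capacity of Gurvits \cite{Gur}. The group $\Gamma$ is in general not reductive,
so we prove directly that the minimum exists.

\begin{lemma}\label{lem:balance}
If $d$ is admissible and $n$ is large then $p_d\circ g$ is balanced for some
$g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma_1\subset\Gamma$ be the unipotent subgroup where all $c_j$ equal $1$,
and let $\mathcal O=\{p_d\circ g:g\in\Gamma_1\}$. Orbits of unipotent groups on
affine varieties are closed \cite[Proposition 4.10]{Bor}, so $\mathcal O$ is
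closed in the space of polynomials of weight $d$. Put $\hat a_j=dN_j/(jN)$. Then
$w(\hat a)=d$ and $\hat a_j=\Theta(n^{j-k})$. For $Q=\sum_aQ_at^a$ in
$\mathcal O$ and $x\in\RR^\sigma$ we define
\[ \Phi(Q,x)\,=\,\sum_aa!\,|Q_a|^2\,e^{(a-\hat a)\cdot x}. \]
This function is unchanged when a multiple of $\mathbf j=(j)_{j\in\sigma}$ is
added to $x$.

Suppose first that $\Phi$ has a minimum at $(Q,x)$. Let $P$ arise from $Q$ by
the scaling $t_j\mapsto e^{x_j/2}t_j$. After moving $x$ along $\mathbf j$, we
have $\|P\|=1$. The equation $\partial\Phi/\partial x_j=0$ then reads
$\|\partial_jP\|^2=\hat a_j$. Next let $w(a)=j$ and $|a|\ge2$. The substitution
$t_j\mapsto t_j+\varepsilon t^a$ lies in $\Gamma_1$, and scalings normalize
$\Gamma_1$. So this substitution cannot decrease $\|P\|$, for any
$\varepsilon\in\CC$. Hence
$0=\langle t^a\partial_jP,P\rangle=\langle\partial_jP,\partial^aP\rangle$, and
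$P$ is balanced.

It remains to show that the minimum is attained. Let $M_j$ be the set of
exponents $a$ of weight $d$ with $a_j>0$ and $a_i=0$ for $i<j$. Put
$y_j=\max_{a\in M_j}|Q_a|$, and write $\log^\pm y=\max(\pm\log y,0)$. We claim
that $y_j>0$ on $\mathcal O$, and that
\begin{equation}\label{eq:null}
\log^-y_j\,\le\,C\Bigl(1+\sum_{i>j}\log^+y_i\Bigr)
\end{equation}
for a constant $C$ that is independent of $Q$ and $n$. To see this, set $t_i=0$
for $i<j$. This maps $\mathcal O$ onto the analogous closed orbit $\mathcal O_j$
for the set $\{i\in\sigma:i\ge j\}$. On $\mathcal O_j$ we have
\[ \partial_j(p_d\circ g)\,=\,p_{d-j}\circ g+\sum_{i>j}(\partial_jg_i)\,(p_{d-i}\circ g). \]
This is nonzero by \eqref{eq:adm}, since composition with $g$ is a ring
automorphism. So the coefficients $Q_a$ with $a\in M_j$ have no common zero on
$\mathcal O_j$. The Nullstellensatz gives an identity $1=\sum_{a\in M_j}f_aQ_a$
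on $\mathcal O_j$, where the $f_a$ are polynomials in the coefficients indexed
by $\bigcup_{i\ge j}M_i$. Taking absolute values yields \eqref{eq:null} when
$y_j<1$. When $y_j\ge1$ there is nothing to prove.

Given $Q$, choose $a^{(j)}\in M_j$ with $|Q_{a^{(j)}}|=y_j$. These vectors form
a triangular basis of $\RR^\sigma$, so we can write
$\hat a=\sum_j\theta_ja^{(j)}$. Comparing weights gives $\sum_j\theta_j=1$.
Solving for the $\theta_j$ in increasing order of $j$ shows that, for large $n$,
each $\theta_j$ is positive and of order $n^{j-k}$. There are only finitely many
choices of basis. We fix $n$ so large that
$\theta_j>2C\sum_{i<j}\theta_i$ holds for all $j$ and all of these choices.

Consider a sublevel set $\{\Phi\le e^K\}$. Its points satisfy
\begin{equation}\label{eq:sublevel}
2\log y_j+(a^{(j)}-\hat a)\cdot x\,\le\,K\qquad\text{for all }j\in\sigma .
\end{equation}
We average these inequalities with the weights $\theta_j$, which eliminates $x$.
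By \eqref{eq:null},
\[ \frac K2\,\ge\,\sum_j\theta_j\log y_j
\,\ge\,\sum_j\Bigl(\theta_j-C\sum_{i<j}\theta_i\Bigr)\log^+y_j-C
\,\ge\,\frac12\sum_j\theta_j\log^+y_j-C. \]
So the $y_j$ are bounded above, which means that $Q$ is bounded. By
\eqref{eq:null}, the $y_j$ are also bounded away from zero. By
\eqref{eq:sublevel}, the numbers $(a^{(j)}-\hat a)\cdot x$ are then bounded
above. A positive combination of them vanishes, so they are bounded. The vectors
$a^{(j)}-\hat a$ span $\mathbf j^\perp$, so $x$ is bounded modulo $\mathbf j$.
As $\mathcal O$ is closed, the sublevel set is compact in
$\mathcal O\times\RR^\sigma/\RR\mathbf j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Lemmas~\ref{lem:graph} and~\ref{lem:upper}. By
Lemmas~\ref{lem:adm} and~\ref{lem:balance}, for each large $n$ there is a
balanced polynomial $P=p_d\circ g$. In view of Proposition~\ref{prop:main} and
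Lemma~\ref{lem:graph}, it suffices to show that $R(P)=O(1)$.

Let $w(a)=w$ and $|a|\ge2$. Then $a_i>0$ for some $i\le w/2$. Derivatives are
bounded operators on the space of polynomials of weight at most $d$. Hence
\eqref{eq:balanced} implies
\[ \|\partial^aP\|^2\,=\,O\bigl(\|\partial_iP\|^2\bigr)\,=\,O(n^{i-k})\,=\,O(n^{w/2-k}). \]
By the Cauchy--Schwarz inequality, each inner sum in \eqref{eq:defect} is
$O(n^{w-2k})$. Since $N^2/N_w=O(n^{2k-w})$, the defect is bounded.
\end{proof}

\begin{example}[$d=4$, CCSD]
Completing the square gives $p_4=\frac12(t_2+\frac12t_1^2)^2-\frac1{12}t_1^4$.
After the substitution $t_2\mapsto t_2-\frac12t_1^2$ and a complex scaling, we
reach the balanced polynomial
\[ P=\sqrt{\frac{N_2}{2N}}\;t_2^2+\sqrt{\frac{N_1}{24N}}\;t_1^4,\qquad\text{with}\qquad
R(P)=\frac{9N_1^2}{N_2}+\frac{9N_1^2}{N_3}+\frac{N^2}{N_4}. \]
The defect tends to $264$ as $m\to\infty$. This accounts for the count
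$4^{N_1}2^{N_2}=2^{3m^2+5m}$ in Example~\ref{ex:four}. \hfill$\diamond$
\end{example}

\section{Real solutions for two-body Hamiltonians}\label{sec5}

Our last goal is Theorem~\ref{thm:real}. For the construction we work over
$\RR$. An element $x$ of the exterior algebra on $U\oplus W$ acts by
multiplication, and we write $x^\dagger$ for the transpose. In these terms, a
two-body Hamiltonian is a linear combination of products of at most four of the
operators $u_i,u_i^\dagger$, where each product preserves the number of
electrons. Such an operator changes the excitation level by at most two.

We shall make the CCD equations degenerate to the equations $s_i^2=s_i$ for the
idempotents of the algebra $\RR^r$ with coordinatewise product. The next lemma
finds this algebra among the $2$-forms. Its proof adapts Strassen's degeneration
of matrix multiplication to a diagonal tensor \cite{Str}.

\begin{lemma}\label{lem:strassen}
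Let $E$ be a Euclidean space of dimension at least $4p$, and put
$r=\binom{p+1}{2}$. There exist $v\in\wedge^2E$ and an $r$-dimensional subspace
$\Lambda\subset\wedge^2E$ orthogonal to $v$, with orthogonal projection
$\Pi_\Lambda$, such that the product
\[ x*x'\,=\,\Pi_\Lambda\bigl(v^\dagger(xx')\bigr) \]
has structure constants, in some basis of $\Lambda$, as close as we wish to
those of $\RR^r$.
\end{lemma}

\begin{proof}
Choose orthonormal vectors $a_i,b_i,c_i,e_i\in E$ for $0\le i<p$. Let $\Theta$
be the set of the $r$ triples $(i,j,l)\in\NN^3$ with $i+j+l=p-1$. By expanding
the square, we can write
\[ (i+j+l-p+1)^2\,=\,\alpha(i,j)+\beta(j,l)+\gamma(i,l)
\qquad\text{for all }i,j,l. \]
Fix $\eta,\delta>0$. We set $v=\frac1{2\delta}\sum_jb_jc_j$ and, for
$\theta=(i,j,l)\in\Theta$,
\[ y_\theta=\eta^{\alpha(i,j)}a_ib_j+\eta^{\beta(j,l)}c_je_l,\qquad
x_\theta=y_\theta+\delta\,\|y_\theta\|^2\,\eta^{\gamma(i,l)}a_ie_l . \]
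Any two entries of $\theta$ determine the third. So the $x_\theta$ are
orthogonal to each other, and they are orthogonal to $v$. Let $\Lambda$ be their
span.

Let $\theta'=(i',j',l')\in\Theta$. If $j\ne j'$ then
$v^\dagger(x_\theta x_{\theta'})=0$. If $j=j'$ then
\[ v^\dagger(x_\theta x_{\theta'})\,=\,
\frac1{2\delta}\,\eta^{\alpha(i,j)+\beta(j,l')}a_ie_{l'}
+\frac1{2\delta}\,\eta^{\alpha(i',j)+\beta(j,l)}a_{i'}e_l . \]
The projection of the first summand to $\Lambda$ is zero, unless $\Theta$
contains a triple $\theta''=(i,j'',l')$. In that case it equals
\[ \frac12\,\eta^{(i+j+l'-p+1)^2}\,\frac{\|y_{\theta''}\|^2}{\|x_{\theta''}\|^2}\,x_{\theta''}
\,=\,\frac12\,\eta^{(l-l')^2}\,\frac{\|y_{\theta''}\|^2}{\|x_{\theta''}\|^2}\,x_{\theta''}. \]
The second summand is analogous. We choose $\eta$ small, and then $\delta$ so
small that the ratios of norms are close to $1$. Then $x_\theta*x_\theta$ is a
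multiple of $x_\theta$ with coefficient close to $1$. If $\theta\ne\theta'$ and
$j=j'$ then $l\ne l'$, so all coefficients of $x_\theta*x_{\theta'}$ are at most
$\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We apply Lemma~\ref{lem:strassen} to $U$ with $p=\lfloor d/4\rfloor$, and to $W$
with $p=\lfloor m/4\rfloor$. This gives $(v',\Lambda')$ and $(v'',\Lambda'')$.
Since $\binom{p+1}2\ge(4p+3)^2/64$ for $p\ge1$, the subspace
$\Lambda=\Lambda'\otimes\Lambda''$ of $A_2$ has dimension
\[ r\,\ge\,d^2m^2/4096\,\ge\,N_2/1024 . \]
Let $\Pi:A_2\to\Lambda$ be the orthogonal projection, and put $v=v'v''\in A_2$.
The product $S*S'=\Pi(v^\dagger(SS'))$ on $\Lambda$ is the tensor product of the
products on $\Lambda'$ and $\Lambda''$. Hence it is as close as we wish to that
of $\RR^r$. The system $s_i^2=s_i$ has $2^r$ real nondegenerate solutions. By
the implicit function theorem, we may assume that $S*S=S$ has $2^r$ real
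nondegenerate solutions in $\Lambda$.

Let $K=\sum_xxx^\dagger$, where $x$ runs over orthonormal bases of the
orthogonal complements of $\Lambda'$ in $\wedge^2U$ and of $\Lambda''$ in
$\wedge^2W$. This operator preserves levels and vanishes on $A_0$. On $A_2$ it
is symmetric with kernel $\Lambda$. The operator $L=\sum_{i\le d}u_iu_i^\dagger$
acts on $A_j$ as the scalar $j$. For real parameters $\varepsilon\neq0$ and
$\kappa$ we define the real symmetric two-body Hamiltonian
\[ H\,=\,-\tfrac14L+\varepsilon^{-1}K+\varepsilon\,(v+v^\dagger)+\kappa\,L(2-L). \]

We begin with CCD. The last summand of $H$ vanishes on the levels $0$ and $2$,
so it plays no role. Put $T_2=S/\varepsilon$. The equation of level $0$ is
$\lambda=v^\dagger(S)$. The equation of level $2$, multiplied by $2\varepsilon$,
becomes
\[ \Psi_\varepsilon(S)+2\varepsilon^{-1}KS=0,\qquad\text{where}\quad
\Psi_\varepsilon(S)=v^\dagger(S^2)-S-2v^\dagger(S)\,S+2\varepsilon^2v . \]
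This is equivalent to the pair of equations
\[ \Pi\,\Psi_\varepsilon(S)=0\qquad\text{and}\qquad
2KS+\varepsilon\,(I-\Pi)\Psi_\varepsilon(S)=0, \]
which also makes sense at $\varepsilon=0$. There the second equation says that
$S\in\Lambda$, and the first then says that $S*S=S$. The Jacobian matrix is block
triangular, so our $2^r$ solutions are nondegenerate. They persist as real
nondegenerate solutions for a small $\varepsilon>0$, which we fix.

Next consider CCSD and CCSDT. The operator $H$ preserves the parity of the
level. Hence each CCD solution $\psi$ extends by $T_1=T_3=0$, and the Jacobian
matrix at that point splits into an even block and an odd block. The even block
is the CCD Jacobian. The odd block sends odd amplitudes $Y$ to
$((H-\lambda)(Y\psi))_*$, and this is affine-linear in $\kappa$. The coefficient
of $\kappa$ is the identity for CCSD. For CCSDT it is
$(Y_1,Y_3)\mapsto(Y_1,-3(Y_3+Y_1T_2))$. Both maps are invertible. So, for all but
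finitely many $\kappa$, all $2^r$ solutions are nondegenerate in all three
models.

We finish with the upper bounds. For any two-body $H$, the $N+1$ equations
\eqref{eq:CC} involve only the levels $\psi_w$ with $w\le k+2$. If $k=2$, they
have degree at most $2$ in $(\lambda,T_2)$ and at most $4$ in $T_1$. By (B2), the
number of isolated solutions is at most
$\binom{N_1+N_2+1}{N_1}4^{N_1}2^{N_2+1}=2^{(1+o(1))N_2}$. Let $k\ge3$. Since
$2(h+1)>k+2$, the equations have degree at most $1$ in the amplitudes of level
above $h$. They have degree at most $k+2$ in the other $M=O(N_h)$ unknowns. Now
(B2) gives the bound $\binom{N+1}{M}(k+2)^M=n^{O(N_h)}$.
\end{proof}

\begin{remark}
Three questions remain open. The first is to find the polynomial factors in
Theorems~\ref{thm:growth} and~\ref{thm:sharp}. The second is to reach the
precision of Theorem~\ref{thm:sharp} when $|\sigma|\ge2$ and $k$ does not divide
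$d$, as for CCSD with an odd number of electrons. The third is to close the gap
between the exponents $N_2/1024$ and $N_2$ in Theorem~\ref{thm:real}. We also
note that the coefficients $h_{pq},v_{pqrs}$ in that theorem are chosen freely.
We do not claim that they arise from a molecule.
\end{remark}

Our results bear on the numerical methods of \cite{FSS,SF}, which track one path
for each solution of a generic system. For CCD and CCSD, the number of paths is
$((1+o(1))\lfloor d/2\rfloor)^N$, while a two-body Hamiltonian has at most
$(2+o(1))^N$ isolated solutions. From six electrons on, start systems within the
two-body family therefore save a factor that is exponential in $N$. By
Theorem~\ref{thm:real}, any method that lists all real solutions for that family
must still take exponential time in the worst case.

\end{document}
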